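\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Hp}{H_{\mathrm{p}}}
\newcommand{\PGS}{P_{\mathrm{GS}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fair Sampling of Quantum Annealing by Penalty Design in Weighted Graph Bipartitioning Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum annealing (QA) usually returns degenerate optimal solutions with unequal probabilities.
For weighted graph bipartitioning problems (GBP), simulations with up to 12 spins found that a larger penalty coefficient reduces this bias in most instances, but later work found that a residual bias remains.
In this work, we prove that a different quadratic penalty removes the bias for every instance, while keeping the uniform transverse field and the linear schedule.
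We first give instances in which the usual penalty suppresses one of two optimal partitions in the adiabatic limit, whatever its coefficient.
We then construct an instance-independent penalty with \(5N+2\) ancilla spins for problems on \(N\) spins.
As its coefficient increases, sampling becomes fair and the ground-state probability tends to one, within an annealing time that is single-exponential in \(N\).
A second encoding, with \(O(N^2)\) spins and polynomially bounded couplings, is exactly fair in the adiabatic limit.
Both results hold for general Ising problems of any size and degeneracy, and neither encoding uses any knowledge of the solutions.
\end{abstract}

\section{Introduction}
Quantum annealing (QA) minimizes a cost function by slowly removing a transverse field from an Ising model that encodes it~\cite{kadowaki,lucas}.
If the field is removed slowly enough, a closed system ends in the ground space of the Ising model.
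This suffices when any optimal solution will do.
Tasks related to counting ask for more, namely that all optimal solutions appear equally often~\cite{jvv}.

Standard QA lacks this property even at infinite annealing time~\cite{matsuda,mandra}.
Degenerate perturbation theory traces the bias to the way the driver connects the ground states~\cite{konz,maruyama}, and low-order multi-spin drivers do not remove it~\cite{konz}.
Sampling is fair with a driver that connects all pairs of configurations~\cite{matsuda,bartschi}, or with a Hamiltonian that encodes a Gibbs state~\cite{somma,yamamoto}, but both require many-body terms.
Other proposals add random longitudinal fields~\cite{kumar} or tune constraint strengths for a known list of ground states~\cite{sieberer}.
To our knowledge, no deterministic encoding has been proved to make the standard protocol fair on all instances without knowledge of their solutions.

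For constrained problems, the penalty term is a natural place to intervene.
Ide and Tanaka~\cite{ide1} studied the weighted graph bipartitioning problem (GBP) with up to 12 spins.
They observed that fairness increases monotonically with the penalty coefficient in more than 70\% of random instances.
They later showed, by simulation and perturbation theory, that the large-penalty distribution approaches that of constrained quantum annealing (CQA) with the XY driver~\cite{hen}, and that a residual bias remains in both methods~\cite{ide2}.

In this work, we ask whether a quadratic penalty can guarantee fair sampling, and we prove that it can.
We begin with a family of GBP instances on which no coefficient of the usual penalty helps (Proposition~\ref{prop:cycle}).
We then give a penalty for which increasing the coefficient leads to fair sampling in every instance, with explicit error bounds at finite annealing time (Theorem~\ref{thm:finite}).
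Finally, we give an encoding that is exactly fair in the adiabatic limit (Theorem~\ref{thm:exact}).

Both constructions make the transverse field generate an all-to-all coupling between solutions, whose fairness was observed in~\cite{matsuda}.
They realize the guidelines of Maruyama and Ohzeki~\cite{maruyama}, which are to connect the ground states and equalize their centralities.
Ancillas have been used before to reshape degeneracies~\cite{dickson}, to simulate stoquastic Hamiltonians by transverse-field Ising models with tailored fields~\cite{bh}, and to realize the projectors of adiabatic search~\cite{hen2,braida}.
Our second encoding uses one variable per local assignment, as in the reduction of~\cite{fglss}.

\section{Method}
QA on \(n\) spins starts from the uniform superposition and evolves under
\begin{equation}\label{eq:qa}
H=(1-q)\Hp-qX,\qquad q=1-t/T,
\end{equation}
where \(X=\sum_{i=1}^n\sigma_i^x\), \(T\) is the annealing time, and \(\Hp\) is diagonal.
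We write \(\Hp\) in terms of \(\pm1\) or \(0/1\) variables.
It is an Ising Hamiltonian whenever it is quadratic in them.

For the GBP on an even number \(N\) of vertices with edge weights \(w_{ij}\), the usual penalty method takes \(\Hp=F\), where
\begin{equation}\label{eq:gbp}
F(x)=\sum_{i<j}w_{ij}\frac{1-x_ix_j}{2}+\mu\Bigl(\sum_i x_i\Bigr)^2
\end{equation}
and \(x\in\{\pm1\}^N\).
For \(\mu\) above a threshold \(\mu_{\mathrm{opt}}\), the set \(\mathcal G\) of minimizers of \(F\) is the set of optimal balanced partitions.
The value \(\mu=\sum_{i<j}w_{ij}\) always suffices.
Let \(D=|\mathcal G|\), let \(\Pr(x)\) be the probability of reading \(x\), and let \(\PGS=\sum_{x\in\mathcal G}\Pr(x)\).
As in~\cite{ide1}, \(S\) is the Shannon entropy of \(\Pr(x)/\PGS\) on \(\mathcal G\), so fair sampling means \(S=\log_2D\).

Our first penalty uses two \emph{registers} and two \emph{switches} \(a,a'\in\{0,1\}\).
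The first register consists of the original spins \(x_i\) and \emph{locks} \(s_i^+,s_i^-\in\{0,1\}\).
We call \(r_i=s_i^{x_i}\) the right lock and
\[
\bar r_i=s_i^{-x_i}=\tfrac12 s_i^+(1-x_i)+\tfrac12 s_i^-(1+x_i)
\]
the wrong lock.
The second register \((x',s')\) is a copy of the first.
Define
\begin{align}
L_a(x,s)&=\sum_{i}\bigl[2\bar r_i+a(1-s_i^+-s_i^-)\bigr]\notag\\
&=\sum_i\bigl[a(1-r_i)+(2-a)\bar r_i\bigr],\notag\\
L&=N(a+a'-1)^2+L_a(x,s)+L_{a'}(x',s').\label{eq:L}
\end{align}
The penalty \(L\) is quadratic and nonnegative, acts on \(n=6N+2\) spins, and depends only on \(N\).
We anneal with
\begin{equation}\label{eq:Hp1}
\Hp=L+\eps F(x)
\end{equation}
and read the original \(N\) spins.
This is \(F+\eps^{-1}L\) rescaled to keep the energy scale bounded, so \(1/\eps\) is the penalty coefficient.

The analysis uses three standard tools.
The first is the adiabatic theorem of~\cite[Thm.~3]{jrs}.
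Suppose that \(i\partial_v\psi=\tau h(v)\psi\), where \(h\) is \(C^2\) and has a simple ground state with gap \(\Delta(v)\).
If \(\psi\) starts in the ground state, the final amplitude outside the ground state is at most
\begin{equation}\label{eq:jrs}
\frac1\tau\Bigl[\sum_{\text{ends}}\frac{\|h'\|}{\Delta^2}+\int\Bigl(\frac{\|h''\|}{\Delta^2}+7\frac{\|h'\|^2}{\Delta^3}\Bigr)dv\Bigr].
\end{equation}

The second tool is degenerate perturbation theory.
Here \(X\) may be the adjacency matrix of any connected regular graph on the configurations, which also covers CQA.
Shift \(\Hp\) so that its minimum is 0, and let \(\Pi_0\) project onto its ground space.
Put
\[
A=\Pi_0X\Pi_0,\qquad B=\Pi_0X\Hp^{-1}X\Pi_0,
\]
with the inverse taken on the excited states.
Let \(\Pi_1\le\Pi_0\) project onto the eigenspace of the largest eigenvalue \(\alpha\) of \(A\), and put \(B_1=\Pi_1B\Pi_1\).

\begin{lemma}\label{lem:sw}
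Let \(\Lambda\ge2\) bound \(\|\Hp\|\), \(\|X\|\), and the inverses of the gaps that isolate \(\Pi_0\) in \(\Hp\) and \(\Pi_1\) in \(A\).

(a) In a complex disc \(|q|\le\Lambda^{-O(1)}\) there is an analytic \(U(q)\), unitary for real \(q\) and with \(U(0)=I\), such that \(K=U^{-1}HU\) is block diagonal:
\[
K=\begin{cases}
\Hp+O(q)&\text{on }I-\Pi_0,\\
-qA+O(q^2)&\text{on }\Pi_0-\Pi_1,\\
-q\alpha-q^2B_1+O(q^3)&\text{on }\Pi_1.
\end{cases}
\]
The operator \(U\) commutes with all common symmetries of \(\Hp\) and \(X\).
The norms of \(U\), of the remainders divided by the indicated powers of \(q\), and of their first two derivatives are at most \(\Lambda^{O(1)}\).

(b) As \(T\to\infty\), the final state of QA converges, up to a phase, to an eigenvector of the largest eigenvalue of \(B_1\).
\end{lemma}

\begin{proof}
(a) By the Neumann series for the resolvent, the spectral projection \(\Pi(q)\) that continues \(\Pi_0\) is analytic in such a disc, with \(\|\Pi-\Pi_0\|\le1/2\).
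The direct rotation
\[
\bigl[\Pi\Pi_0+(I-\Pi)(I-\Pi_0)\bigr]\bigl[I-(\Pi-\Pi_0)^2\bigr]^{-1/2}
\]
carries \(\Pi_0\) to \(\Pi\).
It is analytic, bounded with bounded inverse, and unitary for real \(q\)~\cite{kato}.
The resulting low-energy block is \(-qA-q^2B+O(q^3)\)~\cite{bdl}.
Divide this block by \(q\) and repeat the construction with \(\Pi_1\).
Both rotations are built from spectral projections, so they respect the symmetries.
Cauchy's estimates on a smaller disc give the bounds.

(b) For \(0<q\le1\), the ground state \(\Phi(q)\) is simple by the Perron--Frobenius theorem.
It extends analytically to \(q=0\) by Rellich's theorem~\cite{kato}, and by (a), \(\Phi(0)\) is a top eigenvector of \(B_1\).
For fixed \(\delta>0\), Eq.~\eqref{eq:jrs} applies on \([\delta,1]\).
On \([0,\delta]\), the overlap \(|\braket{\Phi|\psi}|\) changes by at most \(\delta\max\|\Phi'\|\), whatever \(T\) is.
Let \(T\to\infty\) and then \(\delta\to0\).
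\end{proof}

The third tool bounds the leakage from a fixed subspace.

\begin{lemma}\label{lem:leak}
Let \(K(t)\) and \(V(t)\) be Hermitian, let \(E(t)\) be real, and let all three be \(C^1\).
Let \(\Pi\) be a fixed projector that commutes with \(K\).
Suppose that \(K-E\) has an inverse \(R\) on \(I-\Pi\), and set \(R=0\) on \(\Pi\).
For a unit initial vector in the range of \(\Pi\), the evolutions under \(K+V\) and \(\Pi(K+V)\Pi\) differ by at most
\begin{multline*}
2\max\|RV\|+\int\|\partial_t(RV)\|\,dt\\
+\int\|RV\|\bigl(\|(K-E)\Pi\|+2\|V\|\bigr)dt.
\end{multline*}
\end{lemma}

\begin{proof}
Subtracting \(E\) changes both evolutions by the same phase.
Let \(G=K-E+V\), \(i\dot\zeta=\Pi G\Pi\zeta\), and \(\xi=(I-RV)\zeta\).
Since \((K-E)R=I-\Pi\),
\[
i\dot\xi-G\xi=\bigl[VRV-RV\Pi G-i\partial_t(RV)\bigr]\zeta .
\]
Duhamel's formula, together with \(\|\xi-\zeta\|\le\|RV\|\) at both ends, gives the claim.
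\end{proof}

\section{Results and Discussion}
We begin with the usual penalty on one explicit family.
Its members have \(D=4\), as in~\cite{ide1}, so the spin-flip symmetry implies \(1\le S\le2\).

\begin{proposition}\label{prop:cycle}
Let \(N=2k\ge8\) and \(\ell=\lfloor k/2\rfloor\).
On the cycle with edges \(e_j=\{j,j+1\}\), give \(e_N\) weight 1, give \(e_\ell\) and \(e_{k+\ell}\) weight 2, and give all other edges weight 3.
This instance has two optimal partitions.
For every \(\mu>\mu_{\mathrm{opt}}\), QA with \(\Hp=F\) returns one of them with vanishing probability as \(T\to\infty\), so \(S\to1\).
For \(N\ge12\), the same holds for CQA with the fully connected XY driver.
\end{proposition}

\begin{proof}
A balanced cut consists either of two opposite edges or of at least four edges, and in the latter case its weight is at least 8.
Hence \(\mathcal G=\{\pm x,\pm y\}\), where \(x\) cuts \(e_N,e_k\) and \(y\) cuts \(e_\ell,e_{k+\ell}\).
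These configurations are at mutual distance at least \(2\ell\ge4\), so \(A=0\) and \(B\) is diagonal.

Let \(\delta_i\) be the change in cut weight when spin \(i\) is flipped.
Each side of either partition has \(k-4\) vertices with \(\delta_i=6\), and four further vertices.
Their values are \((0,2,5,5)\) on both sides of \(x\), and \((1,1,4,4)\) and \((1,1,6,6)\) on the two sides of \(y\).
A flip costs \(4\mu+\delta_i\).
With \(f(u)=1/(4\mu+u)\), we obtain
\begin{multline*}
\tfrac12(B_{xx}-B_{yy})=[f(0)-2f(1)+f(2)]\\
-[f(4)-2f(5)+f(6)]>0,
\end{multline*}
because the second difference of \(f\) is strictly decreasing.
Lemma~\ref{lem:sw}(b) gives \(\Pr(\pm y)\to0\).

In CQA, \(X\) exchanges two opposite spins \(i,j\), at cost \(\delta_i+\delta_j+2w_{ij}\).
For \(\ell\ge3\), we again have \(A=0\) and diagonal \(B\).
The 16 exchanges among the listed vertices contribute \(\frac43+\frac47+\frac45+\frac25\) to both \(B_{xx}\) and \(B_{yy}\).
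The other exchanges give
\[
\frac{B_{xx}-B_{yy}}{k-4}=\tfrac14+\tfrac13+\tfrac4{11}-\tfrac47-\tfrac15-\tfrac16=\tfrac{41}{4620}>0.\qedhere
\]
\end{proof}

Next, we show that the penalty \(L\) has no such exceptions.
The function \(F\) below need not have the form \eqref{eq:gbp}.

\begin{theorem}\label{thm:finite}
There is an absolute constant \(c\) with the following property.
Let \(F:\{\pm1\}^N\to\mathbb Z\) satisfy \(|F|\le W\), where \(W\ge1\), and put \(Q=(2^NW)^c\).
For all \(0<\eps<1\) and \(T>0\), QA with Eq.~\eqref{eq:Hp1} satisfies
\begin{equation}\label{eq:fair}
|\Pr(x)-\Pr(y)|\le Q\bigl(\eps^{1/10}+T\eps^{8/5}\bigr)
\end{equation}
whenever \(F(x)=F(y)\), and
\begin{equation}\label{eq:succ}
1-\PGS\le Q\Bigl(\eps^{1/10}+T\eps^{8/5}+\frac1{T\eps^{3/2}}\Bigr).
\end{equation}
\end{theorem}

For \(T=\eps^{-31/20}\), both bounds are at most \(3Q\eps^{1/20}\).
Increasing the penalty coefficient therefore gives \(S\to\log_2D\) and \(\PGS\to1\) together.
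More precisely, \(|D\Pr(x)-1|\le\delta\) holds for all \(x\in\mathcal G\) with both \(1/\eps\) and \(T\) of size \((2^NW/\delta)^{O(1)}\).

To prepare for the proof, we describe the set \(Z\) of zeros of \(L\).
In \(Z\), exactly one switch equals 1.
Its register is \emph{locked}, meaning that \(r_i=1\) and \(\bar r_i=0\) for all \(i\).
The other register is \emph{free}, and is subject only to \(\bar r_i=0\).
Under single flips, the four states \((x_i,s_i^+,s_i^-)\) of a free site form the path
\[
(+,1,0)-(+,0,0)-(-,0,0)-(-,0,1).
\]
Thus each connected component of \(Z\) is a product of \(N\) such paths, labeled by the locked register and its value.
When the free register happens to be locked as well, flipping both switches leads to another component.
We call this move a \emph{handover}.

Let \(\mathcal S\) be the group generated by the maps \((x_i,s_i^+,s_i^-)\mapsto(-x_i,s_i^-,s_i^+)\) and by the exchange of the two registers together with their switches.
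It preserves \(L\) and \(X\), and it permutes the components of \(Z\) transitively.

\begin{lemma}\label{lem:gap}
For \(0<q\le1\), the gap of \(H_0(q)=(1-q)L-qX\) is at least \(2^{-O(N)}q^2\).
\end{lemma}

\begin{proof}
The case \(q=1\) is clear.
Put \(\Gamma=q/(1-q)\) and \(\gamma=\min(\Gamma,1)\).
Let \(\psi>0\) be the ground state of \(L-\Gamma X\), scaled so that \(\max\psi=1\).
Its energy \(E\) lies in \([-n\Gamma,0]\), and
\begin{equation}\label{eq:eig}
(L(z)-E)\,\psi(z)=\Gamma\sum_{z'\sim z}\psi(z'),
\end{equation}
where the sum runs over single flips.
Let \(d(z)\) be the Hamming distance to \(Z\).
Then \(d(z)/4\le L(z)\le n\).
Indeed, if \(a+a'=1\), the locks can be corrected with at most \(L(z)\) flips.
Otherwise \(L(z)\ge N\), and \(3N+1\) flips suffice.

We claim that
\begin{equation}\label{eq:two}
2^{-O(N)}\gamma^{d(z)}\le\psi(z)\le e^{4n}\gamma^{d(z)}.
\end{equation}
By Eq.~\eqref{eq:eig}, the maximum of \(\psi\) on \(\{d\ge j\}\) is at most \(4n\Gamma/j\) times its maximum on \(\{d\ge j-1\}\).
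Together with \(\psi\le1\), this gives the upper bound.

For the lower bound, iterate Eq.~\eqref{eq:eig} along the \(\ell!\) shortest paths between configurations \(z,z'\) at distance \(\ell\).
Each step contributes a factor of at least \(\gamma/(2n)\), so
\begin{equation}\label{eq:harnack}
\psi(z)\ge\ell!\,(\gamma/2n)^\ell\,\psi(z')\ge e^{-2n}\gamma^\ell\psi(z').
\end{equation}
If \(z\) and \(z'\) lie in one component of \(Z\), at least \(\ell!/6^N\) of the paths stay in \(Z\), where each step contributes at least \(1/n\).
In that case \(\psi(z)\ge6^{-N}e^{-n}\psi(z')\).
At a maximizer \(z_*\) of \(\psi\), the upper bound gives \(\gamma^{d(z_*)}\ge e^{-4n}\), so \(\psi\ge e^{-6n}\) at a nearest point of \(Z\).
Since \(\psi\) is \(\mathcal S\)-invariant, it follows that \(\psi\ge2^{-O(N)}\) on all of \(Z\).
Equation~\eqref{eq:harnack} now proves Eq.~\eqref{eq:two}.

We conclude by the canonical-path method~\cite{ds}.
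Fix \(z_0\in Z\).
Join each \(z\) to \(z_0\) by a simple path of length \(O(N)\) that first descends to \(Z\) along a shortest route and then stays in \(Z\), except for at most two handovers.
Every edge \(\{w,w'\}\) of this path has \(d(w)+d(w')\le2d(z)+1\).
Hence \(\psi(w)\psi(w')\ge2^{-O(N)}\gamma\,\psi(z)^2\).
Write the first excited state as \(\psi f\) with \(f\) real, and let \(\Delta\) be the gap of \(L-\Gamma X\).
Then
\[
\Delta\|\psi f\|^2=\Gamma\sum_{\{w,w'\}}\psi(w)\psi(w')\bigl(f(w)-f(w')\bigr)^2 .
\]
Orthogonality to \(\psi\) and the Cauchy--Schwarz inequality along the \(2^n\) paths give
\[
\|\psi f\|^2\le\sum_z\psi(z)^2\bigl(f(z)-f(z_0)\bigr)^2\le\frac{2^{O(N)}\Delta}{\gamma\Gamma}\|\psi f\|^2 .
\]
The gap of \(H_0\) is therefore \((1-q)\Delta\ge2^{-O(N)}q\gamma\), and \(\gamma\ge q\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Write \(f\lesssim g\) for \(f\le(2^NW)^{O(1)}g\), and put \(\eta=\eps^{1/10}+T\eps^{8/5}\).
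We may assume that \(\eps\) is below any fixed negative power of \(2^NW\), since otherwise the bounds are trivial for large \(c\).

If \(T\le\eps^{-9/10}\), Eq.~\eqref{eq:succ} is trivial.
Dropping \(\eps F\) then changes the final state by at most \(W\eps^{1/10}\).
Without \(F\), the state is \(\mathcal S\)-invariant and \(x\) is uniformly distributed, so Eq.~\eqref{eq:fair} holds.
From now on \(T>\eps^{-9/10}\), so that
\[
\theta:=\eps+1/T\le2\eps^{9/10},\qquad T\theta^2\eps^{-2/5}\le2\eta .
\]

\emph{Step 1: The effective driver.}
Apply Lemma~\ref{lem:sw} to \(H_0\).
The four-vertex path has largest eigenvalue \((1+\sqrt5)/2\) and gap 1.
Its normalized Perron vector \(\phi\) is symmetric, with squared amplitude \((5-\sqrt5)/20\) at each end.
We may thus take \(\Lambda=n\).
The range of \(\Pi_1\) has the basis \(\ket{j,x}\), \(j=1,2\), in which register \(j\) is locked at \(x\) and the other register is in the state \(\phi^{\otimes N}\).

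The diagonal entries of \(B_1\) have a common value \(b\) by symmetry.
Distinct locked configurations differ in at least three spins, so \(\braket{j,x|B|j,y}=0\) for \(x\ne y\).
The states \(\ket{1,x}\) and \(\ket{2,y}\) are coupled only by the handover in which the registers are locked at \(x\) and \(y\).
Both of its intermediate configurations have energy \(N\).
With \(\ket{u_j}=2^{-N/2}\sum_x\ket{j,x}\), we find
\begin{gather*}
B_1=b+gY,\qquad Y=\ket{u_1}\!\bra{u_2}+\ket{u_2}\!\bra{u_1},\\
g=\frac2N\Bigl(\frac{5-\sqrt5}{10}\Bigr)^N\gtrsim1 .
\end{gather*}
The operator \(\tilde F=\Pi_1F\Pi_1\) is diagonal.
It equals \(F(x)\) on \(\ket{1,x}\), and it equals the mean \(\bar F=2^{-N}\sum_xF(x)\) on every \(\ket{2,y}\).

The vector \(u=(u_1+u_2)/\sqrt2\) spans the \(\mathcal S\)-invariant part of the range of \(\Pi_1\).
Hence \(Ku=E(q)u\) exactly, for some \(E(q)\).
On the three blocks \(I-\Pi_0\), \(\Pi_0-\Pi_1\), and \(\Pi_1-\ket u\!\bra u\), the operator \(K-E\) equals \(M_0(q)\), \(qM_1(q)\), and \(q^2M_2(q)\), respectively.
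The \(M_j\) are analytic, with \(M_0(0),M_1(0)\ge1\) and \(M_2(0)\ge g\).
So there is \(q_0\gtrsim1\) such that on \([0,q_0]\) each \(M_j\) is positive, and \(M_j^{-1}\) and its derivative are \(\lesssim1\).
In particular, \(U(q_0)u\) is the ground state of \(H_0(q_0)\).

\emph{Step 2: Reduction of the dynamics.}
We compare states up to a phase.
On \([q_0,1]\), Lemma~\ref{lem:gap} shows that \(H=H_0+\eps(1-q)F\) has gap \(\gtrsim1\).
By Eq.~\eqref{eq:jrs}, the state at \(q_0\) is within \(\lesssim\theta\) of \(U(q_0)u\).
For \(q\le q_0\), the rotated state \(U^\dagger\psi\) evolves under \(K+V\), where
\[
V=\eps(1-q)U^\dagger FU+\frac iT U^\dagger\partial_qU,\qquad\|V\|,\|\partial_qV\|\lesssim\theta .
\]
Set \(q_1=\eps^{2/5}\) and \(q_2=\eps^{4/5}\), and recall that \(|dt|=T|dq|\).

On \([q_1,q_0]\), use Lemma~\ref{lem:leak} with \(\Pi=\ket u\!\bra u\).
Here \(\|R\|\lesssim q^{-2}\), \(\|\partial_qR\|\lesssim q^{-3}\), and \((K-E)\Pi=0\).
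The state stays at \(u\) with error
\[
\lesssim\theta q_1^{-2}+T\theta^2q_1^{-1}\lesssim\eta .
\]
On \([q_2,q_1]\), use Lemma~\ref{lem:leak} with \(\Pi=\Pi_1\).
Now \(\|R\|\lesssim q^{-1}\), \(\|\partial_qR\|\lesssim q^{-2}\), and \(\|(K-E)\Pi_1\|\lesssim q^2\).
Replacing \(K+V\) by \(\Pi_1(K+V)\Pi_1\) causes an error
\[
\lesssim\theta q_2^{-1}+T\theta q_1^2+T\theta^2q_1q_2^{-1}\lesssim\eta .
\]
On \([0,q_2]\), the same replacement costs \(\lesssim T\theta q_2\lesssim\eta\) by Duhamel's formula.

Up to a scalar, \(\Pi_1(K+V)\Pi_1\) differs from
\begin{equation}\label{eq:ideal}
H_{\mathrm{eff}}(q)=\eps\tilde F-gq^2Y
\end{equation}
by \(\lesssim q^3+\eps q+1/T\).
Over \([0,q_1]\), this contributes \(\lesssim Tq_1^4+T\eps q_1^2+q_1\lesssim\eta\).
Since \(U(0)=I\), the final state is within \(\lesssim\eta\) of the state \(\zeta\) obtained by evolving \(u\) under \(H_{\mathrm{eff}}\) from \(q_1\) to 0.

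\emph{Step 3: Fairness.}
For each value \(f\) of \(F\), let \(\ket f\) be the uniform superposition of the states \(\ket{1,x}\) with \(F(x)=f\).
The span \(\mathcal V\) of these vectors and \(u_2\) contains \(u\) and is invariant under \(H_{\mathrm{eff}}\).
Hence \(\zeta\in\mathcal V\).
In the state \(\zeta\), the probability of reading \(x\) is
\[
|\braket{1,x|\zeta}|^2+2^{-N}|\braket{u_2|\zeta}|^2,
\]
which depends only on \(F(x)\).
This proves Eq.~\eqref{eq:fair}.

\emph{Step 4: Ground-state probability.}
We may assume that \(F\) is not constant.
Put \(v=q/\sqrt\eps\), so that \(H_{\mathrm{eff}}=\eps h(v)\) with \(h=\tilde F-gv^2Y\).
In the variable \(v\), the adiabatic parameter is \(\tau=T\eps^{3/2}\).
We show that the gap of \(h\) on \(\mathcal V\) satisfies \(\Delta(v)\gtrsim1+v^2\).

Let \(f_0=\min F\).
All other diagonal entries of \(\tilde F\) on \(\mathcal V\) are at least \(f_0+2^{-N}\).
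If \(gv^2\le2^{-N-2}\), then \(\Delta\ge2^{-N-1}\), which suffices.
Otherwise, deleting \(u_2\) and using eigenvalue interlacing shows that the second eigenvalue is at least \(f_0\).
The \(2\times2\) block on \(\ket{f_0}\) and \(u_2\) has off-diagonal entry \(-\omega\), where \(\omega=gv^2\sqrt{D/2^N}\gtrsim1+v^2\).
Its lower eigenvalue is at most \(f_0-\omega^2/(\omega+2W)\), and the gap bound follows.

At \(v=\eps^{-1/10}\), the ground state of \(h\) is within \(\lesssim\eps^{1/5}\) of \(u\).
At \(v=0\), it is \(\ket{f_0}\).
Since \(\|h'\|\lesssim v\) and \(\|h''\|\lesssim1\), the bracket in Eq.~\eqref{eq:jrs} is \(\lesssim1\), uniformly in \(\eps\).
Thus \(\zeta\) is within \(\lesssim\eps^{1/5}+1/\tau\) of \(\ket{f_0}\), which proves Eq.~\eqref{eq:succ}.
\end{proof}

Equation~\eqref{eq:ideal} shows why \(L\) succeeds where the usual penalty fails.
The usual penalty generates exchanges between nearby partitions~\cite{ide2}.
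With \(L\), the free register forgets its value, so a handover couples all configurations equally.
Exponential time cannot be avoided in the generality of Theorem~\ref{thm:finite}.
Since \(L\) is independent of \(F\), and \(F\) may mark a single configuration, the argument of~\cite{fg} forces \(T=\Omega(2^{N/2})\).

Finally, we turn to the limit \(T\to\infty\) at a fixed problem Hamiltonian, which Theorem~\ref{thm:finite} does not cover.
Consider
\begin{equation}\label{eq:ising}
F(x)=\text{const}-\sum_{e=\{i,j\}\in\mathcal E}J_ex_ix_j,
\end{equation}
with \(m=|\mathcal E|\) and \(J=\max_e|J_e|>0\).
Allowing \(J_e=0\), we assume that every spin belongs to some pair.
Equation~\eqref{eq:gbp} has this form with \(m=N(N-1)/2\).
Longitudinal fields can be included by adding a spin \(x_0\) and reading \(x_0x_i\), which represents each solution exactly twice.

A register now consists of \(x\) and a lock \(s_{e\beta}\in\{0,1\}\) for each \(e\in\mathcal E\) and \(\beta\in\{\pm1\}^2\).
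For \(e=\{i,j\}\) with \(i<j\), put \(x_e=(x_i,x_j)\).
A lock is right if \(\beta=x_e\), and wrong otherwise.
Define a reward and a penalty by
\begin{align*}
\rho(s)&=\sum_{e,\beta}(12J+J_e\beta_1\beta_2)\,s_{e\beta},\\
\Theta(x,s)&=3J\sum_{e,\beta}d(\beta,x_e)\,s_{e\beta}+\sum_e\sum_{\{\beta,\beta'\}}\kappa_{e\beta\beta'}s_{e\beta}s_{e\beta'} .
\end{align*}
Here \(d\) is the Hamming distance, which is linear in \(x\).
The last sum runs over unordered pairs \(\beta\ne\beta'\), and
\[
\kappa_{e\beta\beta'}=\begin{cases}
21J+2J_e&\text{if }\beta'=(-\beta_1,\beta_2),\\
21J-2J_e&\text{if }\beta'=(\beta_1,-\beta_2),\\
18J-2J_e\beta_1\beta_2&\text{if }\beta'=-\beta .
\end{cases}
\]
With two registers and two switches, the problem Hamiltonian is
\begin{multline}\label{eq:Hp2}
\Hp=14Jm\,(a+a'-1)^2+\Theta(x,s)+\Theta(x',s')\\
-a\rho(s)-a'\rho(s').
\end{multline}
It is quadratic on \(2N+8m+2\) spins, and its coefficients are \(O(Jm)\).
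We read the first register if \(a=1\), and the second otherwise.

\begin{theorem}\label{thm:exact}
For every \(F\) of the form \eqref{eq:ising}, QA with Eq.~\eqref{eq:Hp2} satisfies
\[
\lim_{T\to\infty}\Pr(x)=1/D\qquad\text{for all }x\in\mathcal G .
\]
\end{theorem}

\begin{proof}
We first find the ground states.
Fix \(x\) in a register whose switch is 1, and consider the contribution of one pair \(e\) to \(\Theta-\rho\).
The right lock alone gives at most \(-11J\).
No lock gives 0, and one wrong lock gives at least \(-10J\).
Since \(\kappa\ge16J\), any \(\ell\ge2\) locks give at least \(-13J\ell+16J\binom\ell2\ge-10J\).
The register is therefore minimized by turning on exactly the right locks, and we again call it locked.
Its energy is then \(F(x)\) plus a constant.
The minimum \(-\rho_*\) is attained exactly for \(x\in\mathcal G\), and \(0<\rho_*\le13Jm\).

A register whose switch is 0 has minimum energy 0, attained on the set \(\Omega\) of configurations with no wrong lock turned on.
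Since \(14Jm>\rho_*\), every ground state has exactly one switch equal to 1.
In a ground state, that register is locked at some \(x\in\mathcal G\), and the other register is anywhere in \(\Omega\).

Under single flips, \(\Omega\) is connected, because one can turn off all locks and then change \(x\) freely.
Flipping \(x_i\) and relabeling the locks on the pairs that contain \(i\) is an automorphism of this graph.
These automorphisms act transitively on the locked configurations.
The normalized Perron vector \(\phi\) of \(\Omega\) therefore has the same amplitude \(\phi_*>0\) on all of them.
The range of \(\Pi_1\) has the basis \(\ket{j,x}\), with \(j=1,2\) and \(x\in\mathcal G\), in which register \(j\) is locked at \(x\) and the other register is in the state \(\phi\).

We next show that the diagonal of \(B_1\) is constant.
In the locked register, flipping \(x_i\) costs \(3J\) times the number of pairs that contain \(i\).
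Put \(j_e=J_ex_ix_j\).
Turning off the right lock of \(e\) costs \(12J+j_e\), and turning on the three wrong locks costs
\[
12J+j_e+2J_e,\qquad12J+j_e-2J_e,\qquad12J-3j_e .
\]
For either sign of \(x_ix_j\), these four costs form the same multiset \(\{12J\pm J_e,\ 12J\pm3J_e\}\).
Flips in the locked register thus contribute the same amount to \(\braket{j,x|B|j,x}\) for every \(x\).
The contributions of the switches and of the other register depend only on \(\rho_*\) and \(\phi\).
So all diagonal entries have a common value.

Distinct locked configurations differ in at least three spins, so \(\braket{j,x|B|j,y}=0\) for \(x\ne y\).
The states \(\ket{1,x}\) and \(\ket{2,y}\) are coupled only by flipping both switches while the registers are locked at \(x\) and \(y\).
This gives
\[
\braket{1,x|B|2,y}=\phi_*^2\Bigl(\frac1{14Jm+\rho_*}+\frac1{14Jm-\rho_*}\Bigr)>0
\]
for all \(x,y\in\mathcal G\).
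Up to a scalar shift, \(B_1\) is a positive multiple of the adjacency matrix of the complete bipartite graph \(K_{D,D}\).
Its largest eigenvalue is simple, with eigenvector \((2D)^{-1/2}\sum_{j,x}\ket{j,x}\).
Lemma~\ref{lem:sw}(b) completes the proof.
\end{proof}

Table~\ref{tab:summary} compares the encodings.
The exactness in Theorem~\ref{thm:exact} rests on a cancellation among the excitation energies.
The splitting that selects the uniform state is proportional to \(D\phi_*^2\), where \(\phi_*^2\le2^{-N}\).
The result is therefore sensitive to errors in the couplings, and we give no bound on the annealing time that it requires.

\begin{table}[!t]
\centering
\caption{Sampling guarantees for the GBP with \(N\) vertices.}
\label{tab:summary}
\begin{tabular}{llll}
\toprule
Encoding & Spins & Time & Guarantee\\
\midrule
Eq.~\eqref{eq:gbp}, CQA & \(N\) & \(T\to\infty\) & none (Prop.~\ref{prop:cycle})\\
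Eq.~\eqref{eq:Hp1} & \(6N+2\) & \((2^NW/\delta)^{O(1)}\) & rel.\ error \(\delta\)\\
Eq.~\eqref{eq:Hp2} & \(4N^2-2N+2\) & \(T\to\infty\) & exactly fair\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}
We have shown that penalty design alone can make transverse-field QA a fair sampler.
With the usual balance penalty, an optimal partition can be lost for every value of the coefficient.
With an instance-independent penalty on \(5N+2\) ancillas, increasing the coefficient brings every instance arbitrarily close to fair sampling, with ground-state probability close to one.
With \(O(N^2)\) ancillas, sampling is exactly fair in the adiabatic limit.
The tendency observed in~\cite{ide1} for most small, fourfold-degenerate instances is thus replaced by a guarantee for all sizes and degeneracies.

Several questions remain open.
Our results concern ideal closed systems and give no speedup over enumeration, and the penalty coefficient in Theorem~\ref{thm:finite} is exponentially large.
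We did not optimize the exponents, and it would be useful to know whether a time near \(2^{N/2}\) can be reached.
The effects of noise and minor embedding on the two constructions also remain to be determined.
Finally, we do not know whether exact fairness in the adiabatic limit is possible for dense problems with only \(O(N)\) ancillas.

\end{document}
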